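\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{hyp}[thrm]{Hypothesis}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ba}{\mathscr B_\alpha}
\newcommand{\La}{\mathscr L_\alpha}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Unique continuation for the Baouendi operator]{A short proof of strong unique continuation for the Baouendi operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the strong unique continuation theorem of Banerjee and Garofalo for the Baouendi operator with bounded or almost Hardy-type potentials. The dilates of a solution satisfy a heat equation in a fixed weighted ball, and completing a square shows that they cannot decay faster than exponentially. The proof uses no Carleman estimate and no Rellich identity, and it applies to weak solutions. We also prove the variable-coefficient version of the theorem. The only outside result needed is the classical Hardy inequality.
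\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns the strong unique continuation property (SUCP) for the Baouendi operator \cite{Ba}
\begin{equation}\label{op}
\Ba u=\Delta_z u+|z|^{2\alpha}\Delta_t u,\qquad (z,t)\in\R^m\times\R^k,\quad \alpha>0.
\end{equation}
Ellipticity is lost on $M=\{z=0\}$. The question is whether a nontrivial solution can be flat at a point of $M$, which after a translation in $t$ we may take to be the origin. Let $\rho$ be the gauge defined in \eqref{rho}, and let $B_r=\{\rho<r\}$. We study the equation
\begin{equation}\label{eq}
\Ba u=Vu\qquad\text{in } B_R,
\end{equation}
for potentials which satisfy, with some $C_0>0$ and $0<\delta\le2$,
\begin{equation}\label{V}
|V|\le C_0\,\rho^{\delta-2}\qquad\text{in }B_R.
\end{equation}
Bounded potentials correspond to $\delta=2$. The difficulty is that the natural $L^2$ estimates for $\Ba$ carry the weight $\psi=(|z|/\rho)^{2\alpha}$, which vanishes on $M$, while \eqref{V} contains no such factor. The earlier results closest to ours are the following.

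\begin{itemize}
\item Garofalo \cite{G} adapted the frequency method of \cite{GL} to $\Ba$. His results give the SUCP when $|V|\le C\psi\rho^{\delta-2}$. Garofalo and Vassilev \cite{GV} extended them to variable coefficients.
\item Garofalo and Shen \cite{GS} reached bounded potentials for $\alpha=k=1$, $m\ge2$, by means of $L^p$--$L^q$ Carleman estimates. De Bie and Lian \cite{DL} carried this method to integer $\alpha$.
\item Banerjee and Garofalo \cite{BG} proved the SUCP under \eqref{V} for $m\ge3$ and $0<\alpha\le1$. They combined the Hardy inequality in $z$ with the $L^2$ Carleman estimates of \cite{BGM} and \cite{BM}.
\end{itemize}

Our purpose is to prove the two theorems of \cite{BG} directly. The spaces $S^{1,2}\supset S^{2,2}$ are recalled in Section \ref{S:pre}. The first result is \cite[Theorem 1.1]{BG}, where $u\in S^{2,2}(B_R)$ is assumed.

\begin{thrm}\label{T:main}
Let $m\ge3$ and $0<\alpha\le1$, and let $V$ satisfy \eqref{V}. A weak solution $u\in S^{1,2}(B_R)$ of \eqref{eq} which vanishes to infinite order at the origin is identically zero in $B_R$.
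\end{thrm}

The second is \cite[Theorem 1.2]{BG}. It deals with the operators
\[
\La=\sum_{i,j=1}^{m+k}X_i(a_{ij}X_j),
\]
where the $X_i$ are the vector fields \eqref{X}.

\begin{thrm}\label{T:var}
Let $m\ge3$ and $0<\alpha\le1$, let $V$ satisfy \eqref{V}, and let $[a_{ij}]$ satisfy Hypothesis \ref{H}. If $u\in S^{2,2}(B_R)$ satisfies $\La u=Vu$ a.e.\ in $B_R$ and vanishes to infinite order at the origin, then $u\equiv0$ in $B_R$.
\end{thrm}

The idea is easiest to see for a harmonic function $u$ on a Euclidean ball. If $w=(1-|x|^2)/2$, then $\dv(w\nabla u)=-x\cdot\nabla u$. Hence the dilates $u_r(x)=u(rx)$ solve the heat equation
\[
\partial_\tau u_r=\dv(w\nabla u_r),\qquad \tau=-\log r,
\]
in the unit ball, and no boundary terms arise because $w$ vanishes on the unit sphere. Vanishing to infinite order becomes superexponential decay in $\tau$, which the Dirichlet quotient rules out. The same happens for $\Ba$ with $w=(1-\rho^\delta)/\delta$. The potential then contributes a source term, and the exponent in $w$ is chosen so that the Hardy inequality bounds this term by the energy.

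This replaces the Carleman estimate of \cite{BGM}, whose proof takes a Rellich identity, a radial Hardy inequality and an interpolation argument. Three further steps of \cite{BG} also disappear: the proof that the gradient of $u$ is flat, the absorption argument in a small ball, and the use of elliptic unique continuation to pass from that ball to $B_R$. For Theorem \ref{T:var} we do use a Rellich identity, but only first derivatives of the coefficients and second derivatives of $\rho$ enter. The Carleman estimate of \cite{BM} and its third-derivative bound on $\rho$ are not needed.

Several ingredients are borrowed. Controlling $\psi^{-1}$ by the Hardy inequality in $z$ is the idea of \cite{BG}, and it is the source of the restrictions on $m$ and $\alpha$ here as well. Lemma \ref{L:quot} is the classical Dirichlet quotient argument for evolution inequalities, see \cite{O,AN,BT}, which Poon \cite{P} applied to parabolic unique continuation. Our quotient is a frequency function with a weight vanishing on the boundary. Such frequencies were used by Kukavica \cite{K} and Zhu \cite{Z}, and in \cite{BG16} for Baouendi operators with potentials dominated by $\psi$. Davey \cite{D} combined them with the completion of a square for uniformly elliptic equations. The vector field $F$ in the proof of Theorem \ref{T:var} and the estimates \eqref{Fest} come from \cite{GV}; we include a short derivation. Finally, a different refinement of the frequency method, for potentials with Sobolev regularity, is given in \cite{AFL}.

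Section \ref{S:pre} fixes the notation and contains two elementary lemmas. Both theorems are proved in Section \ref{S:proofs}.

\section{Preliminary results}\label{S:pre}

Functions are real-valued, and integrals are taken with respect to $dz\,dt$. The letter $C$ denotes constants that depend only on $m,k,\alpha,\delta,C_0,R$ and on the constants in Hypothesis \ref{H}. We write $C_r$ when they may also depend on $r$.

We have $\Ba=\sum_i X_i^2$, where
\begin{equation}\label{X}
X_i=\partial_{z_i}\quad(1\le i\le m),\qquad X_{m+j}=|z|^\alpha\partial_{t_j}\quad(1\le j\le k).
\end{equation}
These vector fields are divergence free. We put $Xv=(X_1v,\dots,X_{m+k}v)$. The dilations, their generator and the homogeneous dimension are
\[
T_rv(z,t)=v(rz,r^{\alpha+1}t),\qquad Z=z\cdot\nabla_z+(\alpha+1)\,t\cdot\nabla_t,\qquad Q=\dv Z=m+(\alpha+1)k.
\]
Thus $X_iT_r=rT_rX_i$ and $r\partial_rT_rv=T_rZv=ZT_rv$. The gauge and the angle function are
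\begin{equation}\label{rho}
\rho=\big(|z|^{2\alpha+2}+(\alpha+1)^2|t|^2\big)^{\frac1{2\alpha+2}},\qquad \psi=\theta^{2\alpha},\quad\text{where }\theta=\frac{|z|}{\rho}\le1.
\end{equation}
They satisfy $Z\rho=\rho$ and $Z\psi=0$. Differentiation gives
\begin{equation}\label{Xrho}
X_i\rho=\frac{\psi z_i}{\rho}\quad(i\le m),\qquad X_{m+j}\rho=\frac{(\alpha+1)|z|^\alpha t_j}{\rho^{2\alpha+1}}.
\end{equation}
From this we read off the following formulas of \cite{G}, the last one by Cauchy--Schwarz:
\begin{equation}\label{rad}
\sa Xv,X\rho\da=\frac\psi\rho\,Zv,\qquad |X\rho|^2=\psi,\qquad \psi\,(Zv)^2\le\rho^2|Xv|^2.
\end{equation}

The space $S^{1,2}(B_R)$ is the closure, in the norm $\|v\|_{L^2}+\|Xv\|_{L^2}$, of the smooth functions on $B_R$ for which this norm is finite. Adding $\sum_{i\le j}\|X_iX_jv\|_{L^2}$ to the norm gives $S^{2,2}(B_R)$. We call $u$ a weak solution of \eqref{eq} if
\[
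\int\sa Xu,X\phi\da=-\int Vu\phi\qquad\text{for all }\phi\in C_0^\infty(B_R).
\]
By mollification, this identity then holds for Lipschitz $\phi$ with compact support. Every solution in $S^{2,2}(B_R)$ is a weak solution.

The next assumption is used only in Theorem \ref{T:var}. It is \cite[Hypothesis 2.1]{BG} written in terms of $\theta$, together with the symmetry and ellipticity that are standing assumptions for $\La$ (see \cite[Section 2]{BM}).

\begin{hyp}\label{H}
The matrix $A=[a_{ij}]$ is symmetric, and $\lambda I\le A\le\lambda^{-1}I$ for some $\lambda>0$. For some $\Lambda>0$, the entries $b_{ij}$ of $A-I$ and their weak derivatives obey the following bounds in $B_R$:
\[
\begin{array}{l|ccc}
 & |b_{ij}| & |X_lb_{ij}|,\ l\le m & |X_lb_{ij}|,\ l>m\\[2pt]\hline
\max\{i,j\}\le m & \Lambda\rho & \Lambda & \Lambda\theta^{\alpha}\\[2pt]
\max\{i,j\}>m & \Lambda\rho\,\theta^{\alpha+1} & \Lambda\theta^{\alpha} & \Lambda\theta^{2\alpha+1}
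\end{array}
\]
\end{hyp}

\begin{dfn}
A function $u\in L^2(B_R)$ vanishes to infinite order at the origin if $\int_{B_r}u^2=O(r^\ell)$ as $r\to0$, for every $\ell>0$.
\end{dfn}

For such a function, a dyadic decomposition gives
\begin{equation}\label{flat}
\int_{B_r}\frac{u^2}{\rho^2}\le\sum_{j\ge0}\frac{4^{j+1}}{r^2}\int_{B_{2^{-j}r}}u^2=O(r^\ell)\qquad\text{for every }\ell>0.
\end{equation}

\subsection{The Dirichlet quotient and the Hardy inequality}

The first lemma is modelled on the equation $r\partial_rv=Sv+f$, with $S\ge0$ self-adjoint and $g=Sv$. The error terms in \eqref{HD} occur only for variable coefficients.

\begin{lemma}\label{L:quot}
Let $H,D\in C^1(0,R)$ be nonnegative, and let $K,\delta>0$. Suppose that for each $r\in(0,R)$ there are vectors $v,f,g$ in a real inner product space such that
\begin{gather}
H=\|v\|^2,\qquad D=(g,v),\qquad \|f\|^2\le Kr^{2\delta}(D+H),\label{f}\\
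|rH'-2(g+f,v)|\le KrH,\qquad |rD'-2(g+f,g)|\le KrD.\label{HD}
\end{gather}
If $H(r)=O(r^\ell)$ as $r\to0$ for every $\ell>0$, then $H\equiv0$ on $(0,R)$.
\end{lemma}

\begin{proof}
Suppose that $H(r_1)>0$, and let $(r_0,r_1]$ be the largest interval of this form on which $H>0$. On it, set $N=D/H$ and $p=g-Nv$. Since $(p,v)=0$, we have
\[
(g+f,p)=\|p\|^2+(f,p)\ge-\tfrac14\|f\|^2.
\]
Therefore
\[
rHN'=rD'-NrH'\ge2(g+f,p)-2KrD\ge-\tfrac12\|f\|^2-2KrD,
\]
and so $N'\ge-K(r^{2\delta-1}+2)(N+1)$. The coefficient is integrable on $(0,r_1)$, so $N$ is bounded on $(r_0,r_1]$. Consequently, for some constant $L$,
\[
rH'\le 2D+\|f\|^2+H+KrH\le LH\qquad\text{on }(r_0,r_1].
\]
Integrating, we find $H(r)\ge H(r_1)(r/r_1)^L$ on this interval. By continuity this forces $r_0=0$, and then it contradicts the decay of $H$.
\end{proof}

\begin{lemma}\label{L:hardy}
Let $m\ge3$ and $0<\alpha\le1$. If $v(\cdot,t)\in H^1(\R^m)$ for a.e.\ $t$, then
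\begin{equation}\label{hardy}
\int\frac{v^2}{\rho^2\psi}\le\int\frac{v^2}{|z|^2}\le\frac4{(m-2)^2}\int|\nabla_zv|^2.
\end{equation}
If $v,\nabla_zv\in L^2(B_R)$ and $r<R$, then
\begin{equation}\label{hloc}
\int_{B_r}\frac{v^2}{\rho^2\psi}\le\int_{B_r}\frac{v^2}{|z|^2}\le C_r\int_{B_R}\big(v^2+|\nabla_zv|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho^2\psi=\rho^{2-2\alpha}|z|^{2\alpha}\ge|z|^2$. The second inequality in \eqref{hardy} is the classical Hardy inequality in $\R^m$, integrated in $t$. Multiplying $v$ by a cutoff function gives \eqref{hloc}.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:var}}\label{S:proofs}

In both proofs we verify the hypotheses of Lemma \ref{L:quot}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let
\[
w=\frac{(1-\rho^\delta)_+}{\delta},\qquad \omega=\rho^{\delta-2}\psi,\qquad E(v,\varphi)=\int_{B_1}\sa Xv,X\varphi\da\,w,
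\]
and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\mathcal H=L^2(B_1,\omega)$. By \eqref{rad},
\begin{equation}\label{Xw}
\sa Xv,Xw\da=-\omega Zv,\qquad |Xw|^2\le\omega\qquad\text{in }B_1.
\end{equation}
For $0<r<R$ put
\[
u_r=T_ru,\qquad f_r=\frac{w}{\omega}\,r^2\,T_r(Vu),\qquad g_r=Zu_r-f_r.
\]

\emph{Step 1: dependence on $r$.} By \eqref{V}, \eqref{rad} and \eqref{hloc}, the functions $u$, $Zu$ and $Vu/\omega$ belong to $L^2(B_r,\omega)$ for every $r<R$, with norms at most $C_r\|u\|_{S^{1,2}(B_R)}$. Since $\omega$ is homogeneous, the dilations act strongly continuously on $L^2(\R^{m+k},\omega)$. Hence $u_r$, $Zu_r=T_rZu$ and $f_r=r^\delta w\,T_r(Vu/\omega)$ are continuous functions of $r$ with values in $\mathcal H$. The formula $u_r-u_s=\int_s^rZu_\sigma\,d\sigma/\sigma$ is clear for smooth functions, and it extends to $u$ by density. So $r\mapsto u_r\in\mathcal H$ is of class $C^1$, and
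\begin{equation}\label{heat1}
r\partial_ru_r=g_r+f_r.
\end{equation}

\emph{Step 2: the heat equation.} The function $u_r$ is a weak solution of $\Ba u_r=r^2T_r(Vu)$ in $B_{R/r}$, which contains $\overline{B_1}$. Let $\varphi$ be smooth near $\overline{B_1}$. We test the equation with the Lipschitz function $\varphi\min\{w,c\}$, where $c<1/\delta$, and let $c\uparrow1/\delta$. By \eqref{Xw} and dominated convergence, $E(u_r,\varphi)-(Zu_r,\varphi)=-(f_r,\varphi)$. That is,
\begin{equation}\label{heat2}
E(u_r,\varphi)=(g_r,\varphi).
\end{equation}
By density and \eqref{hloc}, we may take $\varphi=u_s$ in \eqref{heat2} for any $s\in(0,R)$.

Now set $H(r)=\|u_r\|^2$ and $D(r)=E(u_r,u_r)$. Then \eqref{heat2} gives $D(r)=(g_r,u_r)$, and also
\[
D(r)-D(s)=E(u_r+u_s,u_r-u_s)=(g_r+g_s,u_r-u_s).
\]
We divide by $r-s$ and let $s\to r$. By Step 1, both $H$ and $D$ are $C^1$, and
\[
rH'=2(g_r+f_r,u_r),\qquad rD'=2(g_r+f_r,g_r).
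\]

\emph{Step 3: the source term.} By \eqref{V}, $|r^2T_rV|\le C_0r^\delta\rho^{\delta-2}$. We apply \eqref{hardy} to $u_rw$, and use \eqref{Xw} and $w\le1/\delta$. This gives
\[
\|f_r\|^2\le C_0^2r^{2\delta}\int_{B_1}\frac{(u_rw)^2}{\rho^2\psi}
\le Cr^{2\delta}\int_{B_1}\big(w^2|Xu_r|^2+u_r^2|Xw|^2\big)\le Cr^{2\delta}(D+H).
\]

Thus \eqref{f} and \eqref{HD} hold with $(v,f,g)=(u_r,f_r,g_r)$. Moreover, by \eqref{flat},
\[
H(r)=r^{2-\delta-Q}\int_{B_r}u^2\omega=O(r^\ell)\qquad\text{for every }\ell>0.
\]
Lemma \ref{L:quot} gives $H\equiv0$ on $(0,R)$. Since $\omega>0$ a.e., $u\equiv0$ in $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:var}]
Following \cite{GV}, we replace $\psi$ and $Z$ by
\[
\mu=\sa AX\rho,X\rho\da,\qquad Fv=\frac\rho\mu\sa AX\rho,Xv\da.
\]
Then $\lambda\psi\le\mu\le\lambda^{-1}\psi$, $F\rho=\rho$ and $\mu(Fv)^2\le\rho^2\sa AXv,Xv\da$. As $\rho^2\psi\ge|z|^2$, we also have $|Fv|\le C|Xv|/|z|$ in $B_R$.

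\emph{Step 1: $F$ is close to $Z$.} We claim that, a.e.\ in $B_R$,
\begin{equation}\label{Fest}
\begin{gathered}
|F|\le C\rho,\qquad \dv F=Q+O(\rho),\qquad Fa_{ij}=O(\rho),\qquad F\mu=O(\rho)\mu,\\
[X_j,F]v=X_jv+O(\rho|Xv|),
\end{gathered}
\end{equation}
where $|F|$ is the Euclidean length. For a positive function $p$, write $h\prec p$ if $h$ is locally Lipschitz in $B_R\setminus M$ and
\[
|h|+|z||\nabla_zh|+\rho^{\alpha+1}|\nabla_th|\le Cp.
\]
This relation respects sums and products, and it implies $|Zh|+|z||Xh|\le Cp$. We have $z_i\prec|z|$, $t_j\prec\rho^{\alpha+1}$, and $\rho^a\theta^b\prec\rho^a\theta^b$ for all real $a,b$. Hypothesis \ref{H} and \eqref{Xrho} therefore give
\[
b_{ij}\prec\begin{cases}\rho,&\max\{i,j\}\le m,\\ \rho\theta^{\alpha+1},&\max\{i,j\}>m,\end{cases}
\qquad\qquad
X_j\rho\prec\begin{cases}\theta^{2\alpha+1},&j\le m,\\ \theta^\alpha,&j>m.\end{cases}
\]
It follows that
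\[
\beta_i:=\sum_jb_{ij}X_j\rho\prec\rho\theta^{2\alpha+1},\qquad q:=\frac1\psi\sum_i\beta_iX_i\rho\prec\rho\theta^{\alpha+1}.
\]
Now $\mu=(1+q)\psi$ with $1+q\ge\lambda$, so $1/\mu\prec\theta^{-2\alpha}$. By \eqref{rad}, $Z=\frac\rho\psi\sum_i(X_i\rho)X_i$. Hence
\[
F=Z+\sum_ic_iX_i,\qquad c_i=\frac\rho\mu\,(\beta_i-qX_i\rho)\prec\rho|z|.
\]
In particular $|F|\le C\rho$ and $|Xc_i|\le C\rho$, and the latter gives the formula for $\dv F$. Also, $h\prec p$ implies $|(F-Z)h|\le C\rho p$ and $|Fh|\le Cp$. This bounds $Fa_{ij}=Fb_{ij}$, as well as $F\mu=(1+q)(F-Z)\psi+\psi Fq$. Finally, $[X_j,Z]=X_j$ and $|[X_j,X_i]v|\le\alpha|Xv|/|z|$, so
\[
[X_j,F]v=X_jv+\sum_i\big((X_jc_i)X_iv+c_i[X_j,X_i]v\big)=X_jv+O(\rho|Xv|).
\]
This proves \eqref{Fest}.

\emph{Step 2: the source term.} Let $\kappa=Q-2+\delta$, $\omega=\rho^{\delta-2}\mu$ and $e=\sa AXu,Xu\da$. For $0<r<R$ put
\[
w=\frac{(r^\delta-\rho^\delta)_+}{\delta},\qquad f=\frac{Vuw}{\omega},\qquad g=Fu-f,\qquad (v,\varphi)=r^{-\kappa}\int_{B_r}v\varphi\,\omega,
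\]
and define
\[
H(r)=\|u\|^2,\qquad D(r)=r^{-\kappa}\int_{B_r}ew.
\]
Both $u$ and $Fu$ have finite norm, by \eqref{hloc} and the bound on $\mu(Fu)^2$. In $B_r$ we have $w\le Cr^\delta$ and $|Xw|^2\le Cr^\delta\omega$. So \eqref{V} and \eqref{hardy} give
\[
\|f\|^2\le Cr^{\delta-\kappa}\int_{B_r}\frac{(uw)^2}{\rho^2\psi}\le Cr^{\delta-\kappa}\int_{B_r}\big(w^2|Xu|^2+u^2|Xw|^2\big)\le Cr^{2\delta}(D+H).
\]

\emph{Step 3: three integrations by parts.} Since $u\in S^{2,2}(B_R)$, we have $u\in H^2_{\rm loc}(B_R\setminus M)$. Moreover, \eqref{hloc} applied to $u$ and to each $X_iu$ shows that $(u^2+|Xu|^2)/|z|^2$ is locally integrable in $B_R$. Suppose that a vector field $W\in W^{1,1}_{\rm loc}(B_R\setminus M)$ vanishes outside a smaller ball, has integrable divergence, and satisfies
\[
|W|\le\text{const}\cdot\frac{u^2+|Xu|^2}{|z|}.
\]
Then $\int\dv W=0$. Indeed, cutting $W$ off in $\{|z|<\varepsilon\}$ produces an error of at most $C\int_{\{|z|<\varepsilon\}}|W|/|z|$, which tends to zero. The three fields below meet these conditions, because $|F|\le C\rho$ and $|Fu|\le C|Xu|/|z|$.

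Let $Y=\sum_{i,j}a_{ij}(X_ju)X_i$. Then $\dv Y=Vu$, $Yu=e$, and $Yw=-\omega Fu$ in $B_r$. Hence
\begin{equation}\label{wY}
\dv(wY)=-\omega g\qquad\text{in }B_r.
\end{equation}

(i) Take $W=uwY$. By \eqref{wY}, $\dv W=ew-\omega gu$ in $B_r$. Thus $D=(g,u)$.

(ii) Take $W=w\big(eF-2(Fu)Y\big)$. The symmetry of $A$ and \eqref{Fest} give
\[
2Y(Fu)=2\sa AXu,X(Fu)\da=Fe+(2+O(\rho))e.
\]
Using \eqref{wY} and $Fw=-\rho^\delta$, we obtain
\[
\dv W=(Q-2+O(\rho))\,ew-\rho^\delta e+2\omega gFu\qquad\text{in }B_r.
\]
Since $r\partial_rw=r^\delta=\delta w+\rho^\delta$ in $B_r$, the function $D$ is $C^1$, and
\[
r\frac{d}{dr}\int_{B_r}ew=\int_{B_r}(\delta w+\rho^\delta)e=(\kappa+O(r))\int_{B_r}ew+2\int_{B_r}gFu\,\omega.
\]
In other words, $rD'=2(g+f,g)+O(r)D$.

(iii) Take $W=\chi u^2\omega F$, where $\chi=\int_a^b\mathbf 1_{B_r}\,dr/r$ and $0<a<b<R$. The function $\chi$ is Lipschitz, and $F\chi=-\mathbf 1_{B_b\setminus B_a}$ a.e. By \eqref{Fest},
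\[
P:=\dv(u^2\omega F)=\big(2uFu+(\kappa+O(\rho))u^2\big)\omega.
\]
So $\int\dv W=0$ reads
\[
\int_{B_b\setminus B_a}u^2\omega=\int_a^b\Big(\int_{B_r}P\Big)\frac{dr}{r}.
\]
Hence $H$ is $C^1$, and $rH'=2(g+f,u)+O(r)H$.

We have verified \eqref{f} and \eqref{HD} with $v=u$. By \eqref{flat}, $H(r)=O(r^\ell)$ for every $\ell>0$. Lemma \ref{L:quot} now gives $H\equiv0$ on $(0,R)$, that is, $u\equiv0$ in $B_R$.
\end{proof}

\end{document}
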